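\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\def\0{\bar 0}
\def\1{\bar 1}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{Short proofs of the Shestakov--Zelmanov theorems on simple Jordan superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shestakov and Zelmanov showed that an infinite dimensional simple unital Jordan superalgebra is the superalgebra of a superform if its even part is finite dimensional or is the algebra of a nondegenerate bilinear form. They also showed that its even part cannot be a sum of two simple algebras of bilinear forms. We derive all three theorems from the Jordan identity and the Peirce decomposition, over any field of characteristic $\neq 2$. Neither the classification of finite dimensional simple Jordan superalgebras nor the theory of polynomial identities is used.
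\end{abstract}

\section{Definitions, examples, and results}

We fix a ground field $F$ with $\operatorname{char}F\neq 2$.

A {\em Jordan superalgebra} is a $\mathbf Z/2\mathbf Z$-graded algebra $J=J_{\0}+J_{\1}$ whose Grassmann envelope is a Jordan algebra. In particular, $pq=(-1)^{|p||q|}qp$ for homogeneous elements $p,q$ of parities $|p|,|q|$. Ideals are understood to be graded. The {\em center} of $J$ is
\[
Z=\{c\in J_{\0}\mid (cp)q=c(pq)\ \text{for all } p,q\in J\}.
\]
If $J$ is simple and unital, then $Z$ is a field and $J$ is a superalgebra over $Z$.

\smallskip
{\bf Example 1.} A {\em superform} on a graded space $V=V_{\0}+V_{\1}$ is the orthogonal sum of a symmetric form on $V_{\0}$ and a skew-symmetric form on $V_{\1}$. The {\em superalgebra of the superform} is $J(V)=F1+V$, with $vw=(v|w)1$. When $V_{\1}=0$ this is the Jordan algebra of a symmetric bilinear form. The algebra of a nondegenerate symmetric form is associative if $\dim V\leq 1$, and is simple and not associative if $\dim V\geq 2$.

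\smallskip
{\bf Example 2.} Adjoin to the matrix algebra $M_2(F)$ an odd element $\xi$ that commutes with all matrices and has $\xi^2=1$. Under the product $\frac12(pq+(-1)^{|p||q|}qp)$, the space $M_2(F)+M_2(F)\xi$ is a simple Jordan superalgebra. Its even part is $J(V)$ with $\dim V=3$. It is not the superalgebra of a superform, since the even part does not act on the odd part by scalars.

\smallskip
The classification of finite dimensional simple Jordan superalgebras is due to V.\,Kac \cite{Kac} and I.\,Kantor \cite{Kan} in characteristic zero, and to M.\,Racine, C.\,Mart\'inez and E.\,Zelmanov \cite{RZ,MZ} in odd characteristic. N.\,Cantarini and V.\,Kac \cite{CK} conjectured a list in arbitrary dimension and verified it in the linearly compact case.

I.\,Shestakov and E.\,Zelmanov \cite{SZ} settled the unital case when the even part is finite dimensional or is a sum of simple algebras of bilinear forms. In \cite{SZ2} they went on to prove that, in characteristic zero, any unital counterexample to the conjecture lies in a certain proper variety. That paper also reports a mistake in the proof of \cite[Lemma 4.4]{SZ} and replaces Lemmas 4.4 and 4.5 of \cite{SZ} with a new lemma. We need neither version.

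We give short proofs of the three theorems that make up the main result of \cite{SZ}. In each of them, {\em $J$ is a simple unital Jordan superalgebra.}

\medskip\noindent
{\bf Theorem 1.} {\em If $\dim_FJ_{\0}<\infty$ and $\dim_FJ=\infty$, then $J$ is the superalgebra of a nondegenerate superform over its center.}

\medskip\noindent
{\bf Theorem 2.} {\em Let $J_{\0}=J(V)$ be the algebra of a nondegenerate symmetric form. If $\dim_FJ=\infty$ or $\dim_FV\geq 4$, then $J$ is the superalgebra of a nondegenerate superform over its center.}

\medskip\noindent
{\bf Theorem 3.} {\em If $J_{\0}=J(V_1)\oplus J(V_2)$, where both symmetric forms are nondegenerate and $\dim_FV_1\geq 2$, then $\dim_FJ<\infty$.}

\medskip
In Theorems 1 and 2 the center is a finite extension of $F$. Hence it equals $F$ when $F$ is algebraically closed, as is assumed in \cite{SZ}. Example 2 shows that the bound $4$ is sharp. In \cite{SZ} both spaces in Theorem 3 have dimension at least $2$. Some such restriction is necessary, because $F\oplus F$ occurs as an even part in Example 1.

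All three proofs in \cite{SZ} appeal to the finite dimensional classification. The first also uses the theorems of Kaplansky and Amitsur--Levitzki, and the second runs a case analysis over orthonormal systems of unbounded size. Here Theorem 1 comes from reading the Jordan identity modulo operators of finite rank. Theorem 2 uses four orthonormal vectors, and Theorem 3 uses ten.

Several ideas are borrowed. In Section 3, the grading by the automorphisms $U(v_i)$ and the testing of a derivation $D(x,y)$ on a third odd element come from \cite[Section 3]{SZ}. So does the use of the relation $J_{\0}D(J_{\1},J_{\1})=0$ to remove the radical of the odd product. In \cite{SZ} that relation is reached at the very end; our shortcut is to prove it first, without simplicity. V.\,Zhelyabin \cite{Zh} studied the same relation for superalgebras with associative even part. The ideal in Lemma \ref{pairs}(b) is a familiar device from the theory of Jordan bimodules, and Section 4 uses the classical weight decomposition of a spinor module.

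\smallskip
We now fix notation for an arbitrary Jordan superalgebra $J$. Put $A=J_{\0}$ and $M=J_{\1}$, and write $[x,y]$ for the product of $x,y\in M$. Operators act on the right. Let
\[
R(p):q\mapsto qp,\qquad D(p,q)=R(p)R(q)-(-1)^{|p||q|}R(q)R(p).
\]
We use the following basic facts on Jordan algebras \cite{Jac}, which pass to superalgebras through the Grassmann envelope. For homogeneous $p,q,r$, the operator $D(p,q)$ is a derivation of parity $|p|+|q|$, and
\begin{equation}\label{D}
D(pq,r)=D(p,qr)+(-1)^{|p||q|}D(q,pr),
\end{equation}
\begin{multline}\label{J}
R(p)R(q)R(r)+(-1)^{|p||q|+|p||r|+|q||r|}R(r)R(q)R(p)+(-1)^{|q||r|}R((pr)q)\\
=R(pq)R(r)+(-1)^{|q||r|}R(pr)R(q)+(-1)^{|p||q|+|p||r|}R(qr)R(p).
\end{multline}
An idempotent $e\in A$ gives the {\em Peirce decomposition} $J=P_1\oplus P_{1/2}\oplus P_0$ into eigenspaces of $R(e)$. For $i=0,1$ it satisfies
\begin{equation}\label{P}
P_iP_i\subseteq P_i,\quad P_0P_1=0,\quad P_iP_{1/2}\subseteq P_{1/2},\quad P_{1/2}P_{1/2}\subseteq P_0+P_1.
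\end{equation}

Let $x,y\in M$ and $a\in A$. Substituting $(x,a,y)$ and $(x,y,a)$ for $(p,q,r)$ in \eqref{J}, we obtain
\begin{align}
R([x,y]a)-R([x,y])R(a)&=R(xa)R(y)-R(ya)R(x)\notag\\
&\quad-R(x)R(a)R(y)+R(y)R(a)R(x),\label{J1}\\
R([xa,y])-R([x,y])R(a)&=R(xa)R(y)-R(ya)R(x)\notag\\
&\quad-R(x)R(y)R(a)+R(a)R(y)R(x).\label{J2}
\end{align}
The signs on the right-hand sides will play no role.

Finally, in the algebra $J(V)$ of a symmetric form we have
\begin{equation}\label{rot}
wD(u,v)=(w|u)v-(w|v)u\qquad(u,v,w\in V).
\end{equation}
We call $v$ a {\em unit vector} if $(v|v)=1$. Over an algebraically closed field, every space with a nondegenerate symmetric form is spanned by unit vectors.

\section{Proof of Theorem 1}

In this section $J=A+M$ is simple and unital, $\dim_FA<\infty$ and $\dim_FJ=\infty$. Let $E$ be the quotient of $\operatorname{End}_FJ$ by the ideal of operators of finite rank, and let $\rho(p)$ be the image of $R(p)$ in $E$. For $x\in M$ the space $Jx\subseteq Ax+A$ is finite dimensional. Therefore
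\[
\rho(M)=0,\qquad \rho(1)=1\neq 0.
\]

Let $\gamma\in E$ commute with $\rho(J)$. We call $(p,p')$ a {\em $\gamma$-pair} if $p,p'$ are homogeneous elements of the same parity and
\[
\rho(p'q)=\gamma\rho(pq)\quad\text{for all } q\in J.
\]
Taking $q=1$, we then also have $\rho(p')=\gamma\rho(p)$.

\begin{lem}\label{pairs}
{\rm(a)} If $(p,p')$ is a $\gamma$-pair, so is $(pr,p'r)$ for every homogeneous $r$.

{\rm(b)} If $p$ is homogeneous and $\rho(pJ)=0$, then $p=0$.
\end{lem}

\begin{proof}
(a) For homogeneous $q$, identity \eqref{J} expresses $\rho((pr)q)$ as a signed sum of five products. In each product $p$ occurs in exactly one factor, which is $\rho(p)$, $\rho(pq)$ or $\rho(pr)$. Replacing $p$ by $p'$ multiplies that factor by $\gamma$. Since $\gamma$ commutes with the other factors, $\rho((p'r)q)=\gamma\rho((pr)q)$.

(b) By (a) with $\gamma=0$, such elements $p$ span an ideal. The map $\rho$ vanishes on this ideal, so it does not contain $1$ and must be zero.
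\end{proof}

\begin{lem}\label{center}
$[M,M]\subseteq Z$.
\end{lem}

\begin{proof}
Let $c=[x,y]$ with $x,y\in M$, and put $\gamma=\rho(c)$. By \eqref{D} we have $D(c,a)=D(x,ya)-D(y,xa)$ for $a\in A$. Hence $\gamma$ commutes with $\rho(A)=\rho(J)$. The equality $\rho(cq)=\gamma\rho(q)$ holds for even $q$ by \eqref{J1}, and for odd $q$ because both sides vanish. So $(1,c)$ is a $\gamma$-pair.

Let $p,r$ be homogeneous. By Lemma \ref{pairs}(a), both $(pr,(cp)r)$ and $(pr,c(pr))$ are $\gamma$-pairs. Thus $d=(cp)r-c(pr)$ satisfies $\rho(dJ)=0$, and $d=0$ by Lemma \ref{pairs}(b).
\end{proof}

\begin{proof}[\bf Proof of Theorem 1]
We have $[M,M]\neq 0$, since otherwise $M$ would be a proper nonzero ideal. As $[M,M]$ lies in the field $Z$, there are $x,y\in M$ with $[x,y]=1$. The map
\[
t:A\to Z,\qquad t(a)=[xa,y],
\]
is a $Z$-linear projection onto $Z$, and \eqref{J2} gives $\rho(t(a))=\rho(a)$. So the graded $Z$-subspace $V=\ker t+M$ satisfies
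\[
J=Z\oplus V,\qquad \rho(V)=0.
\]

Let $p,r\in V$ be homogeneous. Write $pr=c+d$, with $c\in Z$ and $d\in V$ homogeneous. For $q\in V$, identity \eqref{J} gives $\rho((pr)q)=0$, because each of its other terms has a factor in $\rho(V)$. Also $cq\in V$, and so $\rho(dq)=0$. Since $dZ\subseteq V$, it follows that $\rho(dJ)=0$. By Lemma \ref{pairs}(b), $d=0$.

Hence $VV\subseteq Z$, that is, the product on $V$ is a superform over $Z$. Its radical is a proper ideal of $J$ and is therefore zero.
\end{proof}

\section{Proof of Theorem 2}

Here $J=A+M$ is a unital Jordan superalgebra with $A=J(V)$, where the form is nondegenerate and $\dim_FV\geq 4$.

An even derivation $D$ of $J$ preserves $V$ and is skew-symmetric on it. Indeed, let $0\neq v\in V$ and $vD=\lambda 1+w$ with $w\in V$. Then $0=\frac12(v^2)D=\lambda v+(v|w)1$, so $\lambda=0$ and $(v|vD)=0$.

\begin{lem}\label{four}
$AD(M,M)=0$.
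\end{lem}

\begin{proof}
Extending scalars, we may assume that $F$ is algebraically closed. Suppose that the lemma fails. Then $v_1D(x,y)\neq0$ for some $x,y\in M$ and some unit vector $v_1$. As $v_1D(x,y)\in v_1^{\perp}$, there is a unit vector $v_2\in v_1^{\perp}$ with
\begin{equation}\label{nonzero}
(v_1D(x,y)\,|\,v_2)\neq 0.
\end{equation}
Extend $v_1,v_2$ to an orthonormal system $v_1,v_2,v_3,v_4$.

\smallskip
{\em The grading.} For a unit vector $v$ put $U(v)=2R(v)^2-1$. On the Peirce spaces of $\frac12(1+v)$ the operator $R(v)$ acts as $1,0,-1$, and $U(v)$ acts as $1,-1,1$. By \eqref{P}, $U(v)$ is an involutive automorphism of $J$, and its $(-1)$-eigenspace is $\ker R(v)$. It fixes $v$ and acts as $-1$ on $v^\perp$.

We have $U(-v)=U(v)$, and $g^{-1}U(v)g=U(vg)$ for an automorphism $g$. Therefore the operators $U(v_i)$ commute. Their common eigenspaces give a grading of $J$ by the group $\{\pm\}^4$, with components $A_\alpha+M_\alpha$. It has two properties.
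\begin{itemize}
\item[(i)] {\em $A_\alpha=0$ if $\alpha$ has exactly two minus signs.} Indeed, the components of $A$ are $F1$, of degree $(+,+,+,+)$; the lines $Fv_i$, whose degrees have a single plus, in position $i$; and $\{v_1,\dots,v_4\}^\perp$, of degree $(-,-,-,-)$.
\item[(ii)] {\em The set of $\alpha$ with $M_\alpha\neq0$ is stable under permutations of coordinates.} Indeed, the automorphism $U((v_i+v_j)/\sqrt2)$ interchanges $v_i$ and $v_j$ and changes the signs of the other two vectors.
\end{itemize}

By bilinearity we may assume that $x\in M_\alpha$ and $y\in M_\beta$ in \eqref{nonzero}. Put $D=D(x,y)$. Then $v_1D$ lies in a single component of $A$, which must be $Fv_2$. This determines the degree $\alpha\beta$ of $D$ and forces $v_2D\in Fv_1$. By skew-symmetry,
\[
\alpha\beta=(-,-,+,+),\qquad v_1D=\lambda v_2,\qquad v_2D=-\lambda v_1,\qquad\lambda\neq0.
\]

{\em A test element.} We claim that there are $\delta$ and $0\neq z\in M_\delta$ with
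\[
\delta_1\neq\delta_2,\qquad [z,x]=[z,y]=0.
\]
If $\alpha_1\neq\alpha_2$, take $z=x$. Then $[x,x]=0$, and $[x,y]=0$ by (i).

If $\alpha_1=\alpha_2$, then also $\beta_1=\beta_2$. At least one of $\alpha,\beta$ contains both signs, since $\alpha\beta$ does. Permute its coordinates to obtain $\delta$ with $\delta_1\neq\delta_2$, and choose $0\neq z\in M_\delta$ by (ii). The numbers of minus signs in $\alpha,\beta,\delta$ all have the same parity. Thus each of $\delta\alpha$ and $\delta\beta$ has an even number of minus signs. That number is two, since the first two coordinates differ. The claim follows from (i).

Now $zD=[z,x]y+[z,y]x=0$. Let $\{i,j\}=\{1,2\}$ with $\delta_i=-$ and $\delta_j=+$. Then $zv_i=0$ and $zv_j\neq0$. But
\[
0=(zv_i)D=z(v_iD)=\pm\lambda\,zv_j,
\]
a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem 2]
The case $\dim_FV\leq3$ is covered by Theorem 1, so let $\dim_FV\geq4$. Lemma \ref{four} says that
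\begin{equation}\label{sym}
[xa,y]=[x,ya]\qquad(x,y\in M,\ a\in A).
\end{equation}
For $u,v\in V$ this gives $[(xu)v,y]=[x,(yv)u]$, and hence
\[
[x,y]D(u,v)=[xD(u,v),y]+[x,yD(u,v)]=0.
\]
By \eqref{rot}, no nonzero vector of $V$ is killed by all the $D(u,v)$. So $[M,M]\subseteq F1$. By \eqref{sym}, the radical $\{x\in M\mid[x,M]=0\}$ of this skew-symmetric form is an ideal of $J$, and thus it is zero.

Let $0\neq x\in M$, and choose $z\in M$ with $[z,x]=1$. The derivation $R(x)^2=\frac12D(x,x)$ kills $V$, so it commutes with $R(v)$ for every $v\in V$. Therefore
\[
xv=(zR(x)^2)v=(zv)R(x)^2=[zv,x]x\in Fx.
\]
It follows that each $D(u,v)$ kills $x$ and $xV$. Being a derivation, it satisfies $x(wD(u,v))=0$ for all $w\in V$. Given $v$, choose $0\neq w\in v^\perp$ and $u$ with $(w|u)=1$. Then $wD(u,v)=v$, so $xv=0$.

Thus $MV=0$, and $J$ is the superalgebra of a nondegenerate superform on $V+M$.
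\end{proof}

\section{Proof of Theorem 3}

In the two lemmas below, $J=A+M$ is any Jordan superalgebra whose even part is a direct sum of ideals $A=J(V)\oplus B$. We assume that the form on $V$ is nondegenerate and that $\dim_FV\geq10$; the algebra $B$ is arbitrary.

Let $J=P_1\oplus P_{1/2}\oplus P_0$ be the Peirce decomposition for the identity element $e$ of $J(V)$, and put $N=P_{1/2}$. Since $J(V)\subseteq P_1$ and $B\subseteq P_0$, we have $N\subseteq M$ and $NA\subseteq N$. Our aim is the inclusion $[N,N]\subseteq B$. To prove it we may assume that $F$ is algebraically closed and that $N\neq0$.

For $w,w'\in V$, identity \eqref{J} with $(p,q,r)=(w,e,w')$ gives
\begin{equation}\label{cl}
R(w)R(w')+R(w')R(w)=\tfrac12(w|w')\quad\text{on }N.
\end{equation}
So orthonormal vectors act on $N$ by invertible anticommuting operators. Take any unit vector $v$ and include it in an orthonormal system
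\[
u,\,v,\,u_1,\,v_1,\,\dots,\,u_4,\,v_4.
\]

\begin{lem}\label{weights}
There is a decomposition $N=\bigoplus N_\alpha$, $\alpha\in\{\pm\}^4$, into nonzero subspaces invariant under $R(u)$ and $R(v)$, such that $[N_\alpha,N_\beta]=0$ whenever $\alpha$ and $\beta$ agree in at least two positions.
\end{lem}

\begin{proof}
By \eqref{cl}, the derivations $H_k=D(u_k,v_k)$ act on $N$ as $2R(u_k)R(v_k)$. On $N$ they commute with one another and with $R(u)$ and $R(v)$, and $H_k^2=-\frac14$. Fix $\theta\in F$ with $\theta^2=-\frac14$. Then $N$ is the direct sum of the invariant subspaces
\[
N_\alpha=\{x\in N\mid xH_k=\alpha_k\theta x,\ 1\leq k\leq4\}.
\]
On $N$ the invertible operator $R(u_k)$ anticommutes with $H_k$ and commutes with the other $H_j$. It therefore changes only the $k$-th sign of $\alpha$, so all the $N_\alpha$ are nonzero.

Let $x\in N_\alpha$ and $y\in N_\beta$, where $\alpha$ and $\beta$ agree in positions $j\neq k$. Then $[x,y]H_jH_k=\pm4\theta^2[x,y]$. On the other hand, $H_j$ kills $Fe+B$, so $AH_jH_k=0$ by \eqref{rot}. Hence $[x,y]=0$.
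\end{proof}

\begin{lem}\label{half}
$[N,N]\subseteq B$.
\end{lem}

\begin{proof}
Given $\alpha$ and $\beta$, put $\delta=(\alpha_1,\alpha_2,\beta_3,\beta_4)$. By Lemma \ref{weights},
\[
[N_\delta,N_\alpha+N_\beta]=0.
\]
Let $x\in N_\alpha$, $y\in N_\beta$, $z\in N_\delta$ and $a\in\{u,v\}$. These three subspaces are invariant under $R(a)$. So every term on the right-hand sides of \eqref{J1} and \eqref{J2} kills $z$, and the same is true with $x$ and $y$ interchanged. Thus
\begin{equation}\label{slide}
z([x,y]a)=(z[x,y])a=z[xa,y]=z[x,ya].
\end{equation}
We use \eqref{slide} to compute $z[xu,yv]$ in two ways:
\[
((z[x,y])u)v=(z[xu,y])v=z[xu,yv]=(z[x,yv])u=((z[x,y])v)u.
\]
Since $R(u)$ and $R(v)$ are invertible and anticommute on $N$, this forces $z[x,y]=0$. By \eqref{slide}, the element $[x,y]v\in Fe+Fv$ then annihilates $N_\delta$.

On $N_\delta$ we have $R(e)=\frac12$. The operator $R(v)$ is not a scalar there, because it anticommutes with $R(u)$ and both are invertible. Hence $[x,y]v=0$.

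As $\alpha$, $\beta$ and the unit vector $v$ were arbitrary, $[N,N]V=0$. The annihilator of $V$ in $A$ is $B$, which proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem 3]
Suppose that $\dim_FV_i\geq10$ for some $i$. Take $V=V_i$, and let $B$ be the other summand of $A$. By Lemma \ref{half} and \eqref{P}, the space $N+P_0$ is an ideal of $J$. It contains $B\neq0$ and does not contain $e$, contrary to simplicity. Therefore $\dim_FA<\infty$.

If $J$ were infinite dimensional, Theorem 1 would make $A$ the algebra of a nondegenerate symmetric form over the field $Z$. Such an algebra is simple or associative. But $J(V_1)\oplus J(V_2)$ is neither, since $\dim_FV_1\geq2$.
\end{proof}

\end{document}
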